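\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\gys}{\mathrm{gys}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\title{Absolute Poincar\'e duality via partitions of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

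\begin{document}

\begin{abstract}
We give an elementary proof of Khan's theorem on \'etale traces for local
complete intersection morphisms between arbitrary schemes. An algebraic
partition of unity and a single deformation to the normal bundle take the
place of stacks, derived geometry and the double deformation space.
\end{abstract}

\maketitle
\setlength{\parindent}{0em}
\parskip 0.6em

Fix an integer $n\ge 1$, put $\Lambda=\bZ/n\bZ$, and write
$\tw d=(d)[2d]$. All schemes and all unlabelled products are over
$\bZ[1/n]$, with no finiteness or separation hypotheses. Functors are
derived. For a morphism $f$ locally of finite type we have the adjoint
functors $f_!$ and $f^!$, and $f_!$ commutes with composition and base
change (\cite[Exp.~XVII, XVIII]{SGA4}, and \cite{LZ} when $f$ is not
compactifiable). We start from the duality theorem for smooth morphisms.

\begin{thm}[Poincar\'e duality]\label{thm:PD}
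Each smooth morphism $p$ of relative dimension $d$ has a trace
$\Tr_p:p_!\Lambda\tw d\to\Lambda$, which induces an isomorphism
$p^*\tw d\simeq p^!$. These traces commute with composition and base
change, and the trace of an open immersion is the counit.
\end{thm}

See \cite[Exp.~XVIII, Thms.~2.9 and 3.2.5]{SGA4} and
\cite[Thms.~0.1.4 and 6.2.9]{LZ}. Khan \cite{Khan} extended these traces to
local complete intersection (lci) morphisms. Our goal is a simpler proof of
his theorem, to which we add a uniqueness statement.

\begin{thmX}\label{thm:A}
One can attach to every lci morphism $f:X\to Y$ of virtual dimension $d$ a
morphism $\tr_f:f_!\Lambda\tw d\to\Lambda$, with transpose
$\gys_f:\Lambda\tw d\to f^!\Lambda$, so that the following hold.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0.4em]
\item \emph{Functoriality.} We have $\tr_{\id}=\id$. If $g:Y\to Z$ is lci
of virtual dimension $e$, then $gf$ is lci of virtual dimension $d+e$ and
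$\tr_{gf}=\tr_g\circ g_!(\tr_f)\tw e$.
\item \emph{Transverse base change.} If $q:Y'\to Y$ is Tor-independent of
$f$, then the base change $f'$ is lci of virtual dimension $d$, and
$q^*\tr_f=\tr_{f'}$ under $q^*f_!\Lambda\simeq f'_!\Lambda$.
\item \emph{Purity.} The morphism $\gys_f$ is invertible when $f$ is
smooth, and also when $X$ and $Y$ are regular.
\item For smooth $f$ we have $\tr_f=\Tr_f$.
\item For a regular closed immersion $f$ we have $\gys_f=\Cl_f\tw d$, where
$\Cl_f$ is Gabber's refinement \cite[\S1]{Fujiwara},
\cite[Exp.~XVI, \S2.3]{ILO} of the local cycle class of
\cite[\S2.2]{Cycle}.
\end{enumerate}
The traces are uniquely determined by \textup{(i)}, \textup{(ii)} and
\textup{(iv)}.
\end{thmX}

Our conventions are those of \cite[Exp.~VII \S1, Exp.~VIII \S1]{SGA6}. A
sequence is \emph{regular} if its Koszul complex has no higher homology. A
morphism $X\to Y$ is lci of virtual dimension $d$ if, locally on $X$, it is
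a regular immersion of some codimension $c$ followed by a smooth morphism
of relative dimension $c+d$. Every immersion of $X$ in a smooth $Y$-scheme
is then regular. Composites of lci morphisms are lci, with virtual
dimensions adding, and morphisms between smooth $S$-schemes are lci. We
also recall:
\begin{enumerate}[label=(K)]
\item Any $c$ generators of the ideal of a regular immersion of codimension
$c$ form a regular sequence.
\end{enumerate}
Indeed, near their zero locus they differ from a regular sequence by an
invertible matrix. Computing Tor by Koszul complexes, one sees that a base
change of an lci morphism is lci of the same virtual dimension if and only
if it is Tor-independent.

\begin{rem}
Traces for lci morphisms with a global factorization were constructed,
under finiteness hypotheses, in \cite[Exp.~XVI, \S2.5]{ILO} and \cite{DJK}.
They cannot simply be glued, because $f^!\Lambda\tw{-d}$ may have
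cohomology in negative degrees. This happens already for a Cartier divisor
supported at the node of a curve. Khan avoids gluing by deforming to the
normal stack, and proves (i) with a double deformation space.

We show instead that $f$ becomes globally embeddable after a modification
which preserves the group containing $\tr_f$ (Proposition~\ref{prop:pu}).
It then deforms to a map of vector bundles, whose trace is given by
Theorem~\ref{thm:PD}, and this trace extends \emph{uniquely} over the
deformation (Proposition~\ref{prop:rigid}). The uniqueness yields (i),
(ii), (iv) and (v). Precedents for both steps are discussed in
\S\ref{sec:remarks}.
\end{rem}

\begin{rem}\label{rem:gabber}
Gabber's classes enter only in (v) and in the regular case of (iii),
through the following facts from
\cite[Exp.~XVI, Prop.~2.3.2, Thm.~2.5.12, Thm.~3.1.1]{ILO}.
\begin{enumerate}[label=(G\arabic*)]
\item $\Cl_i$ commutes with any base change after which $i$ is still
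regular of the same codimension.
\item For affine $S$, the class of the zero section of $\A^c_S\to S$ has
trace $1$.
\item $\Cl_i$ is invertible for a closed immersion $i$ of regular
noetherian schemes.
\end{enumerate}
The last is absolute purity, which is equally an input in \cite{Khan}.
\end{rem}

\section{Bivariant cohomology}

For an lci morphism $f:X\to Y$ of virtual dimension $d$ put, as in
\cite{FM},
\[
 \rH^k(f)=\Hom(f_!\Lambda\tw d,\Lambda[k])=\rH^k(X,f^!\Lambda\tw{-d}).
\]
These groups do not change when $Y$ is replaced by an open subscheme
containing $f(X)$, and we make such replacements freely. If $g:Y\to Z$ is
lci of virtual dimension $e$, there is a product
\[
 \rH^k(f)\times\rH^0(g)\to\rH^k(gf),\qquad
 \alpha\cdot\beta=\beta[k]\circ g_!(\alpha)\tw e.
\]
For smooth $g$, multiplication by $\Tr_g$ is bijective by
Theorem~\ref{thm:PD}.

Let $f':X'\to Y'$ be lci of the same virtual dimension as $f$. A
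\emph{transverse map} $u:f'\to f$ is a pair $p:X'\to X$, $q:Y'\to Y$ with
$fp=qf'$ such that $X'\to X\times_YY'$ is an open immersion. Base change
followed by restriction gives $u^*:\rH^*(f)\to\rH^*(f')$. These pull-backs
are functorial and respect products. Given $X\to S$ and an open
$W\subseteq S$, we write $f|W$ for the restriction of $f$ to the preimage
of $W$.

\begin{lem}[Locality]\label{lem:local}
Let $W$ run through a basis of open subsets of $S$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If all the maps $u^*:\rH^*(f|W)\to\rH^*(f'|W)$ are bijective, then so
is $u^*:\rH^*(f)\to\rH^*(f')$.
\item If $\rH^k(f|W)=0$ for all $k<0$ and all $W$, then $\rH^0(f|-)$ is a
sheaf on $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Push the morphism $f^!\Lambda\tw{-d}\to p_*f'^!\Lambda\tw{-d}$ inducing
$u^*$ forward to the Zariski site of $S$. In case (a) it becomes a
quasi-isomorphism. In case (b) its source has no cohomology sheaves in
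negative degrees.
\end{proof}

Call a flat affine $\bZ[1/n]$-scheme $T$ \emph{acyclic} if
$\rH^*(Y,\Lambda)\to\rH^*(Y\times T,\Lambda)$ is bijective for all affine
$Y$. The affine line is acyclic \cite[Exp.~XV, Cor.~2.2]{SGA4}. Acyclicity
passes to finite products and to cofiltered limits
\cite[Exp.~VII, \S5]{SGA4}, hence to arbitrary products. If $T$ is acyclic,
then $\Lambda\simeq q_*\Lambda$ for the projection $q:Y\times T\to Y$, for
any $Y$. Writing $f\times T$ for $f\times\id_T$, we get by base change and
adjunction
\begin{equation}\label{eq:acyclic}
 \rH^*(f)\xrightarrow{\ \sim\ }\rH^*(f\times T).
\end{equation}

Finally, let $f:X\to Y$ be a morphism of smooth $S$-schemes. Define
$\theta_f\in\rH^0(f)$ by
\[
 \theta_f\cdot\Tr_{Y/S}=\Tr_{X/S}.
\]
By Theorem~\ref{thm:PD} it gives an isomorphism
$\Lambda\tw d\simeq f^!\Lambda$, so $\rH^k(f)=0$ for $k<0$. The same
theorem shows that $\theta_f\cdot\theta_g=\theta_{gf}$, that $\theta_f$
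commutes with base change on $S$ and restriction to opens of $X$, and that
$\theta_f$ is unchanged when formed over $S_0$ for a smooth $S\to S_0$. In
particular $\theta_{f\times\A^r}$ is the pull-back of $\theta_f$.

\section{Partitions of unity}

By \emph{coordinates} for $f:X\to Y$ we mean a family
$\phi=(\phi_a)_{a\in\Sigma}$ of functions on $X$ such that
$(f,\phi):X\to Y\times\A^\Sigma$ is an immersion and, locally on $X$, all
but finitely many $\phi_a$ are zero. We shall use that a morphism $\alpha$
is an immersion whenever some composite $\beta\alpha$ is one. Coordinates
exist locally. To patch them we adjoin a partition of unity $(t_i)$,
together with functions $s_i$ which control its supports.

Let $\sU=(U_i)_{i\in I}$ be an open cover of $X$. Put
$L=\Spec\bZ[1/n][s^r:r\in\mathbf{Q}_{>0}]$ and $L^*=\{s\ne0\}$. For a
nonempty finite $J\subseteq I$, define
$\Delta_J\subseteq(L\times\A^1)^J$ by
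\[
 s_i^r\,t_i=0\quad(i\in J,\ r>0),\qquad \sum_{i\in J}t_i=1,
\]
and put $T_J=\Delta_J\times(L^*)^{I\smallsetminus J}$, with $t_i=0$ for
$i\notin J$. For $J\subseteq J'$, the scheme $T_J$ is the open part of
$T_{J'}$ where $s_i\neq0$ for all $i\in J'\smallsetminus J$. Let $T$ be the
union of the $T_J$.

Each $T_J$ is acyclic. Indeed, $L^*$ is the limit of copies of $\Gm$ along
the power maps, and the $n$th power map kills the second summand of
\[
 \rH^*(Y\times\Gm,\Lambda)=\rH^*(Y,\Lambda)\oplus\rH^{*-1}(Y,\Lambda(-1)).
\]
Similarly, $\Delta_J$ is a limit of copies of
$\{s_it_i=0,\ \sum t_i=1\}\subseteq(\A^2)^J$. This scheme retracts onto an
affine space by the homotopy $(\lambda s,t)$, $\lambda\in\A^1$. It is flat
because the graded ring $\bZ[s,t]/(s_it_i)_i$ is free over $\bZ$ and
$1-\sum t_i$ is a nonzerodivisor in it modulo every prime.

Now consider the open subscheme
\[
 X_\sU=\{(x,s,t)\in X\times T:\text{ for each $i$, $x\in U_i$ or
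 $s_i\ne0$}\}=\bigcup_J\Big(\bigcap_{i\in J}U_i\Big)\times T_J.
\]
For an lci morphism $f:X\to Y$, let $f_\sU:X_\sU\to Y\times T$ be the
restriction of $f\times T$. As $T$ is flat, the projections form a
transverse map $f_\sU\to f$.

\begin{prop}\label{prop:pu}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The pull-back $\rH^*(f)\to\rH^*(f_\sU)$ is bijective.
\item If each $f|U_i$ has a finite family of coordinates $\phi^i$, then
$f_\sU$ has coordinates.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Lemma~\ref{lem:local} it suffices to work over opens $W$ contained
in some $U_{i_0}$. For finite $J\ni i_0$ put
$X(W,J)=X_\sU\cap(W\times T_J)$. We show that
\[
 \rH^*(f|W)\to\rH^*(f_\sU|X(W,J))
\]
is bijective, by induction on the number of $i\in J$ with
$W\not\subseteq U_i$. If there are none, then $X(W,J)=W\times T_J$ and
\eqref{eq:acyclic} applies. Otherwise choose such an $i$. Then
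\[
 X(W,J)=X(W\cap U_i,J)\cup X(W,J\smallsetminus i),
\]
and the two opens meet in $X(W\cap U_i,J\smallsetminus i)$. The induction
hypothesis applies to these three opens. Comparing the Mayer--Vietoris
sequence with that of $W=(W\cap U_i)\cup W$ completes the induction.

The preimage of $W$ in $X_\sU$ is the directed union of the $X(W,J)$. Its
cohomology is therefore the derived limit of a constant system, with value
$\rH^*(f|W)$.

(b) The scheme $X_\sU$ is covered by the opens $\{x\in U_i\}$ and
$\{s_i\neq0\}$, and $t_i=0$ on the second. Hence $t_i\phi^i$ extends by
zero to $X_\sU$. Take all these functions as $i$ varies. Over $T_J$, those
with $i\notin J$ vanish. The opens $\{t_i\ne0\}$ cover $Y\times T$. Over
such an open we have $s_i=0$, hence $x\in U_i$, so that $t_i\phi^i$ already
defines an immersion. Being an immersion is local on the target.
\end{proof}

\section{Deformation to the normal bundle}

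Let $\tau$ be the coordinate on $\A^1$; the \emph{special fibre} is the
fibre $\tau=0$. Given an immersion $X\to M$, choose an open
$M^\circ\subseteq M$ in which $X$ is closed, with ideal $\mathcal I$. Let
$D_X(M)$ be the union of
$\Spec\mathcal O_{M^\circ}[\tau,\mathcal I/\tau]$ and $M\times\Gm$ along
$M^\circ\times\Gm$. This is the usual deformation to the normal cone. It is
final among schemes over $M\times\A^1$ on which $\tau$ is a nonzerodivisor
and whose special fibre maps to $M$ through $X$. Thus it is functorial in
the pair $(M,X)$, and shrinking $M$ or $X$ gives an open subscheme.

\begin{lem}\label{lem:koszul}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $X\subseteq M$ is cut out by a regular sequence
$h=(h_1,\dots,h_c)$, then $D_X(M)$ is the subscheme $h=\tau w$ of
$M\times\A^1\times\A^c$.
\item Let $F:P\to Q$ be a morphism locally of finite presentation between
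$\A^1$-schemes on which $\tau$ is a nonzerodivisor. If $F$ is lci of
virtual dimension $e$ over $0$ and over $\Gm$, then it is so everywhere.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tau$ be a nonzerodivisor in a ring $C$, and let $\gamma$ be a
sequence in $C$ which is regular in $C/\tau$. The long exact sequence shows
that $\tau$ is injective on each Koszul homology group $\rH_j(\gamma)$,
$j\geq0$. Taking $\gamma=h-\tau w$ and $j=0$ shows that the scheme in (a)
has the universal property.

For (b), near a point of the special fibre write $P=\Spec C/\mathfrak a$,
with $\Spec C$ open in $\A^{c+e}_Q$ and $\mathfrak a$ finitely generated.
As $\tau$ is a nonzerodivisor on $P$, the ideal of its special fibre in
$C/\tau$ is $\mathfrak a/\tau\mathfrak a$. By Nakayama's lemma,
$\mathfrak a$ is locally generated by a sequence $\gamma$ of length $c$
which is regular in $C/\tau$. By (K) it is also regular in $C[1/\tau]$.
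Hence $\rH_j(\gamma)\subseteq\rH_j(\gamma)[1/\tau]=0$ for $j>0$.
\end{proof}

Let $f:X\to Y$ be lci of virtual dimension $d$, with coordinates
$\phi:X\to V=\A^\Sigma$. By the universal property,
$(x,v,\tau)\mapsto(f(x),\phi(x)+\tau v,\tau)$ lifts to
\[
 Df:X\times V\times\A^1\to D_X(Y\times V).
\]
Let $Nf$ be its special fibre. Over $\Gm$, the morphism $Df$ is isomorphic
to $f\times V\times\Gm$.

Locally on $X$ only finitely many coordinates matter. A \emph{chart} is an
open $U\subseteq X$ together with a finite $\Sigma_0\subseteq\Sigma$ such
that $\phi_a|_U=0$ for $a\notin\Sigma_0$. Write $V=V_0\times V_1$ with
$V_0=\A^{\Sigma_0}$, and let $f_0$ denote $f|U$ with the coordinates
indexed by $\Sigma_0$. Dividing the other coordinates by $\tau$ gives
\begin{equation}\label{eq:chart}
 D_U(Y\times V)=D_U(Y\times V_0)\times V_1,\qquad Df|U=Df_0\times V_1.
\end{equation}
Here $Nf_0$ maps $U\times V_0$ to the normal bundle of $U$ in
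$Y\times V_0$. These are vector bundles over $U$ whose ranks differ by $d$.
By Lemma~\ref{lem:koszul}, $Df$ and $Nf$ are therefore lci of virtual
dimension $d$. We obtain transverse maps
\[
 f\xrightarrow{\ \iota\ }Df\longleftarrow Nf,
\]
where $\iota$ is base change along $y\mapsto(y,0,1)\in Y\times V\times\Gm$.

\begin{prop}[Rigidity]\label{prop:rigid}
There is a unique class $\delta_f\in\rH^0(Df)$ whose restriction to $Nf|U$
is the pull-back of $\theta_{Nf_0}$ for every chart.
\end{prop}

\begin{proof}
By \eqref{eq:acyclic} and \eqref{eq:chart}, $\rH^k(Nf|U)=\rH^k(Nf_0)$
vanishes for $k<0$. So $\rH^0(Nf|-)$ is a sheaf on $X$. The pull-backs of
the $\theta_{Nf_0}$ are compatible with shrinking $U$ and enlarging
$\Sigma_0$, hence glue uniquely. It remains to show that
\[
 \rH^*(Df)\to\rH^*(Nf)
\]
is bijective. By Lemma~\ref{lem:local}, \eqref{eq:acyclic} and
\eqref{eq:chart}, we may assume that $\Sigma$ is finite and that $X$ is cut
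out by a regular sequence $h_1,\dots,h_c$ in an open $M\subseteq Y\times V$.

The group $V$ acts on $D_X(Y\times V)$, an element $v$ translating by
$\tau v$. The action map $a$ is isomorphic to a projection, so it is
smooth. We have $Df=a\circ(i\times V)$, where $i$ is the restriction of
$Df$ to $v=0$. Thus \eqref{eq:acyclic} and multiplication by $\Tr_a$
identify $\rH^*(i)$ with $\rH^*(Df)$, compatibly with the same
identification on special fibres. Now $i$ is the inclusion of $\{w=0\}$ in
$D=D_X(M)$. Writing $N=X\times\A^c$ for the special fibre of $D$, and a
star for the locus $w\ne0$, we must show that
\[
 \rH^*(D,D^*)\to\rH^*(N,N^*)
\]
is bijective, for relative cohomology with coefficients in $\Lambda(c)$.

Let $B\subseteq M\times\A^1\times\bP^c$ be defined by
$(h,\tau)\wedge(w,w_0)=0$, where $[w:w_0]$ are the homogeneous coordinates,
and let $E=X\times0\times\bP^c\subseteq B$. Let $B_\infty$ and $E_\infty$
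be the loci $w_0=0$. Their complements are $D$ and $N$. The map
$B^*\to B_\infty$ which sets $\tau$ and $w_0$ to zero is a line bundle: on
the chart $w_1=1$ the equations of $B$ read $h=h_1w$ and $\tau=h_1w_0$,
with $w_0$ free. Likewise $E^*\to E_\infty$ is a line bundle. By excision
and homotopy invariance, our map becomes
\[
 \rH^*(B,B_\infty)\to\rH^*(E,E_\infty)=\rH^*(B_0,B_\infty),
\]
where $B_0=B_\infty\cup E$ is the special fibre of $B$. The remaining term
in the long exact sequence is $\rH^*(B,B_0)$. Since $B\to M\times\A^1$ is
proper and is an isomorphism over $\Gm$, proper base change gives
\[
 \rH^*(B,B_0)=\rH^*(M\times\A^1,M\times0)=0.\qedhere
\]
\end{proof}

The proof shows that it is enough to test the defining property of
$\delta_f$ on a family of charts covering $X$.

\section{The construction}

For an lci morphism $f$ with coordinates $\phi$, put
\[
 [f]_\phi=\iota^*\delta_f\in\rH^0(f).
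\]

\begin{lem}\label{lem:natural}
Let $u=(p,q):f'\to f$ be transverse, and let $\phi$ and $\psi$ be
coordinates for $f$ and $f'$. Then $u^*[f]_\phi=[f']_\psi$.
\end{lem}

\begin{proof}
Suppose first that $\psi=\phi p$. Remove from $D_X(Y\times V)\times_YY'$
the points of the special fibre which do not lie over $X'$. By (K), local
equations for $X$ in a chart remain regular near $X'$. So by
Lemma~\ref{lem:koszul}(a), $\tau$ is a nonzerodivisor on the resulting open
subscheme, which is then $D_{X'}(Y'\times V)$ by the universal property.
Thus $Df'\to Df$ is transverse, and $Nf'$ is the base change of $Nf$ along
$p$. Since $\theta$ commutes with base change, $\delta_f$ pulls back to
$\delta_{f'}$, as required.

It remains to compare two families of coordinates $\phi$ and $\psi$ for the
same $f$. Appending zeros to $\phi$ multiplies $Df$ by an affine space and
does not change the class. The family $(\phi,\lambda\psi)$ gives
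coordinates for $f\times\A^1$, where $\lambda$ is the new variable. By
\eqref{eq:acyclic}, the resulting class has the same restriction at
$\lambda=0$ and at $\lambda=1$. The first case now gives
$[f]_\phi=[f]_{(\phi,0)}=[f]_{(\phi,\psi)}$, and we conclude by symmetry.
\end{proof}

We may therefore drop $\phi$ from the notation. For an arbitrary lci
morphism $f$, choose a cover $\sU$ as in Proposition~\ref{prop:pu}(b), and
let $[f]\in\rH^0(f)$ be the unique class which pulls back to $[f_\sU]$.

We claim that $u^*[f]=[f']$ for every transverse map $u:f'\to f$ such that
$f'$ has coordinates. Let $\sV$ be the preimage of $\sU$, with the same
index set. There is a transverse map $f'_\sV\to f_\sU$ over $u$, and
$f'_\sV$ has coordinates. By Lemma~\ref{lem:natural}, both $u^*[f]$ and
$[f']$ pull back to $[f'_\sV]$. They are equal by
Proposition~\ref{prop:pu}(a).

This property characterizes $[f]$. Hence $[f]$ is independent of $\sU$,
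extends the previous definition, and satisfies
\begin{equation}\label{eq:natural}
 u^*[f]=[f']\quad\text{for every transverse map }u:f'\to f.
\end{equation}
We define $\tr_f=[f]$.

\section{Proofs of the properties}

Property (ii) is a case of \eqref{eq:natural}.

For (iv) we show more generally that
\begin{equation}\label{eq:normal}
 [f]=\theta_f\quad\text{for every morphism $f:X\to Y$ of smooth
 $S$-schemes;}
\end{equation}
then (iv) is the case $S=Y$. By Lemma~\ref{lem:local}(b) the question is
local on $X$, so we may choose finitely many coordinates. By
Lemma~\ref{lem:koszul}(a) and the Jacobian criterion, $Df$ is a morphism of
smooth $S\times\A^1$-schemes. At $\tau=0$ the class $\theta_{Df}$ restricts
to $\theta_{Nf}$, formed over $S$ or equivalently over $X$. Hence
$\theta_{Df}=\delta_f$. At $\tau=1$ it restricts to $\theta_{f\times V}$,
the pull-back of $\theta_f$. So $\iota^*\delta_f=\theta_f$.

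We turn to (i). The case of the identity follows from (iv), and we must
show that $[f]\cdot[g]=[gf]$. By Proposition~\ref{prop:pu} applied to $gf$,
we may replace $X\to Y\to Z$ by $X_\sU\to Y\times T\to Z\times T$. Then
$gf$ has coordinates $\phi:X\to V$, and these are also coordinates for $f$.
The induced morphism
\[
 G:D_X(Y\times V)\to D_X(Z\times V)
\]
satisfies $G\circ Df=D(gf)$, and equals $g\times V\times\Gm$ over $\Gm$. On
a chart it is $G_0\times V_1$, as in \eqref{eq:chart}, and the special
fibre of $G_0$ is a map of vector bundles over $U$ whose ranks differ by
$e$. So $G$ is lci of virtual dimension $e$ by Lemma~\ref{lem:koszul}. By
\eqref{eq:natural}, \eqref{eq:normal} and the multiplicativity of $\theta$,
the class $\delta_f\cdot[G]$ has the defining property of $\delta_{gf}$.
Pulling the equality $\delta_f\cdot[G]=\delta_{gf}$ back along
$z\mapsto(z,0,1)$ gives $[f]\cdot[g]=[gf]$.

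For (v), take the empty family of coordinates. Then $Df$ is a regular
closed immersion and $Nf$ is the zero section of the normal bundle. By (G1)
and (G2), $\Cl_{Df}$ restricts to $\theta_{Nf}$ locally on $X$. Hence
$\Cl_{Df}=\delta_f$, and (G1) gives $\Cl_f=\iota^*\delta_f=[f]$.

The smooth case of (iii) follows from (iv). Suppose $X$ and $Y$ are
regular. By \eqref{eq:natural} we may assume that they are affine, so that
$f=pi$ with $i:X\to\A^r_Y$ a closed immersion and $p$ the projection. By
(i), $\gys_f=i^!(\gys_p)\circ\gys_i\tw r$. The first factor is invertible
by the smooth case, and the second by (v) and (G3).

Finally, consider any system of traces satisfying (i), (ii) and (iv). By
(i) and (iv), it commutes with restriction to opens and equals $\theta$ on
morphisms of smooth schemes. The transverse maps $Nf|U\to Nf_0$,
$Nf\to Df$, $f\to Df$ and $f_\sU\to f$ are composites of such restrictions
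and Tor-independent base changes. So when $f$ has coordinates, the system
assigns $\delta_f$ to $Df$ and $[f]$ to $f$. By Proposition~\ref{prop:pu}
it assigns $[f]$ to every $f$. This proves Theorem~\ref{thm:A}, and shows
that our traces are those of \cite{Khan}.\qed

\section{Remarks}\label{sec:remarks}

Proposition~\ref{prop:pu} plays the role of the Jouanolou--Thomason trick
\cite{Jouanolou}, \cite[Prop.~4.4]{Weibel}, which requires an ample family
of line bundles. The scheme $X_\sU$ is an algebraic analogue of the space
that Segal attaches to an open cover \cite[\S4]{Segal}. We do not know an
earlier reference for this version. Infinite families of coordinates are
needed only when $X$ is not quasi-compact. For quasi-compact $X$ one can
take $I$ and $\Sigma$ finite and ignore charts.

The idea of lifting a class uniquely from the special fibre of a
deformation is not new. For regular immersions it is used, with the
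weighted deformation space, by Tang \cite[\S5]{Tang22}, following Clausen
\cite[Lecture~15]{Clausen}. The blow-up computation in
Proposition~\ref{prop:rigid} is modelled on the proof of homotopy purity by
Morel and Voevodsky \cite[\S3, Thm.~2.23]{MV}; see also \cite{Tang26}. The
morphism $Df$ comes from Khan's deformation to the normal stack
\cite{Khan}: for finite $\Sigma$, that stack is the quotient of
$D_X(Y\times V)$ by $V$. We have not used this description. Compatibility
with composition is treated by double or higher deformation spaces in
\cite{DJK,Khan,Tang26,DFJ}, where finer cohomology theories are also
considered.

The acyclicity of $L^*$ depends on having torsion coefficients. We make no
claim about the motivic, stacky and derived variants of Theorem~\ref{thm:A}
indicated in the closing remarks of \cite{Khan}.

\begin{thebibliography}{SGA4}

\bibitem[Cla]{Clausen} D.~Clausen, \emph{Algebraic de Rham cohomology},
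lecture course, 2021.

\bibitem[Cyc]{Cycle} A.~Grothendieck (written by P.~Deligne), \emph{La
classe de cohomologie associ\'ee \`a un cycle}, in: Cohomologie \'etale
(SGA~$4\frac12$), Lecture Notes in Math. 569, Springer, 1977.

\bibitem[DFJ]{DFJ} F.~D\'eglise, N.~Feld, F.~Jin, \emph{Homotopy coherent
Gysin functoriality}, arXiv:2605.01855.

\bibitem[DJK]{DJK} F.~D\'eglise, F.~Jin, A.\,A.~Khan, \emph{Fundamental
classes in motivic homotopy theory}, J. Eur. Math. Soc. 23 (2021);
arXiv:1805.05920.

\bibitem[FM]{FM} W.~Fulton, R.~MacPherson, \emph{Categorical framework for
the study of singular spaces}, Mem. Amer. Math. Soc. 31 (1981), no.~243.

\bibitem[Fuj]{Fujiwara} K.~Fujiwara, \emph{A proof of the absolute purity
conjecture (after Gabber)}, in: Algebraic geometry 2000, Azumino, Adv.
Stud. Pure Math. 36, 2002.

\bibitem[ILO]{ILO} L.~Illusie, Y.~Laszlo, F.~Orgogozo (eds.), \emph{Travaux
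de Gabber sur l'uniformisation locale et la cohomologie \'etale des
sch\'emas quasi-excellents}, Ast\'erisque 363--364 (2014). Expos\'e XVI is
by J.~Riou.

\bibitem[Jou]{Jouanolou} J.-P.~Jouanolou, \emph{Une suite exacte de
Mayer--Vietoris en K-th\'eorie alg\'ebrique}, in: Algebraic K-theory I,
Lecture Notes in Math. 341, Springer, 1973.

\bibitem[Kha]{Khan} A.\,A.~Khan, \emph{Absolute Poincar\'e duality in
\'etale cohomology}, Forum Math. Sigma 10 (2022).

\bibitem[LZ]{LZ} Y.~Liu, W.~Zheng, \emph{Enhanced six operations and base
change theorem for higher Artin stacks}, arXiv:1211.5948 (numbering as
cited in \cite{Khan}).

\bibitem[MV]{MV} F.~Morel, V.~Voevodsky, \emph{$\A^1$-homotopy theory of
schemes}, Publ. Math. IH\'ES 90 (1999).

\bibitem[Seg]{Segal} G.~Segal, \emph{Classifying spaces and spectral
sequences}, Publ. Math. IH\'ES 34 (1968).

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck, J.-L.~Verdier,
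\emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Lecture
Notes in Math. 269, 270, 305, Springer, 1972--73.

\bibitem[SGA6]{SGA6} P.~Berthelot, A.~Grothendieck, L.~Illusie,
\emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch},
Lecture Notes in Math. 225, Springer, 1971.

\bibitem[Tan22]{Tang22} L.~Tang, \emph{Syntomic cycle classes and prismatic
Poincar\'e duality}, arXiv:2210.14279.

\bibitem[Tan26]{Tang26} L.~Tang, \emph{The $\bP^1$-motivic Gysin map},
arXiv:2604.24888.

\bibitem[Wei]{Weibel} C.~Weibel, \emph{Homotopy algebraic K-theory},
Contemp. Math. 83 (1989).

\end{thebibliography}

\end{document}
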